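# Majorana algebras generated by a 2A algebra and one further axis, without the 2A axiom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a Majorana algebra generated by three axes, two of which generate a $2A$ algebra. Whybrow determined the groups attached to such algebras under the additional axiom M8. We remove this axiom. From M1–M7 alone, the Miyamoto group of $V$ is finite and is one of exactly 18 groups, all of which occur for subalgebras of the Griess algebra. The main new tool is a Sakuma-type theorem for the third idempotent of a $2A$ algebra, which is not assumed to be an axis.

## 1. Introduction

Let $V$ be a real commutative algebra, possibly of infinite dimension, with a positive definite inner product satisfying Ivanov's axioms [I]

$$\text{(M1)}\quad (uv,w)=(u,vw),\qquad\qquad \text{(M2)}\quad (u^2,v^2)\ge (uv,uv).$$

Write $L_x$ for multiplication by $x$, and $V_\mu(x)$ for its $\mu$-eigenspace. An *axis* (axioms M3–M7) is an idempotent $x$ of length 1 such that:

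- $V=\mathbb Rx\oplus V_0(x)\oplus V_{1/4}(x)\oplus V_{1/32}(x)$;
- the map $\tau_x$ that negates $V_{1/32}(x)$ and fixes the sum $V^+(x)$ of the other three summands is an automorphism of $V$;
- the map $\sigma_x$ that negates $V_{1/4}(x)$ and fixes $\mathbb Rx\oplus V_0(x)$ is an automorphism of $V^+(x)$.

We call $V$ a *Majorana algebra* if it is generated by axes.

Suppose that axes $a,b$ generate an algebra of type $2A$. This algebra contains a *third idempotent* $c=a+b-8ab$. The additional axiom M8, or $2A$ axiom, says in particular that every such $c$ is an axis and that $\tau_c=\tau_a\tau_b$.

### Previous results

Ivanov [I] asked for a classification of the Majorana algebras generated by such $a,b$ and one further axis $d$.

*With M8.* Decelle [D] classified the relevant 6-transposition groups. Whybrow [W1, Theorem 4.1] deduced that $V$ is a Majorana representation of one of 27 subgroups of the Monster, which had been listed by Norton [N]. In the same setting, her thesis [W2] constructs the algebras and identifies them with subalgebras of the Griess algebra.

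*Without M8.* Khasraw, McInroy and Shpectorov [KMS] enumerated the 3-generated shapes with no $5A$ or $6A$ subalgebra, leaving 56 undecided. Afanasev and Mamontov [AM] classified the 6-transposition groups $\langle x,y,z\rangle$ with $|xy|=2$ and $|xz|<6$. Their list includes groups such as $PGL_2(9)$, $2\times M_{12}$ and $(2.M_{22}){:}2$. It leaves open the case $|xz|=|yz|=6$. To my knowledge, even the finiteness of $\langle\tau_a,\tau_b,\tau_d\rangle$ was unknown without M8.

### New results

Axiom M8 is not assumed anywhere below.

**Theorem 1.** *Let $V$ be a Majorana algebra generated by axes $a,b,d$, where $a,b$ generate a $2A$ algebra. Then the Miyamoto group $G=\langle\tau_a,\tau_b,\tau_d\rangle$ is one of the following 18 groups:*

$$1,\quad 2^2,\quad 2^3,\quad 2^4{:}2,\quad S_3,\quad S_4,\quad S_3\times S_3,\quad (S_3\times S_3){:}2,\quad 3^{1+2}{:}2^2,$$

$$2^4{:}D_{10},\quad 2^4{:}D_{12},\quad 2^4{:}(S_3\times S_3),\quad A_5,\quad S_5,\quad S_6,\quad L_2(11),\quad 2^4{:}A_5,\quad 2^4{:}S_5.$$

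*In particular $|G|\le1920$. Each of these groups occurs for a subalgebra of the Griess algebra.*

It follows that for such $a,b,d$ in *any* Majorana algebra, $\langle\tau_a,\tau_b,\tau_d\rangle$ is a finite central extension of one of the 18 groups. Indeed, the kernel of its action on $\langle\langle a,b,d\rangle\rangle$ is central, so its derived group is finite by Schur's theorem, and its abelianisation has order at most 8.

The key step is the next theorem, which has no hypothesis on generators.

**Theorem 2.** *Let $a,b,x$ be axes of a Majorana algebra, where $a,b$ generate a $2A$ algebra with third idempotent $c$. Put $\gamma=\tau_a\tau_b$, and let $N=\langle\langle x,x^\gamma\rangle\rangle$ have type $kX$. Then:*

1. *$k\in\{1,2,3,5\}$.*
2. *If $k>1$, then $(\tau_x\gamma)^k$ fixes $x$ and $c$.*
3. *If $k=5$, then $c$ is the $\gamma$-fixed one among the five axes of $N$.*
4. *If $k=3$, then either $c$ is the $\gamma$-fixed one among the three axes of $N$, or $(c,x)=5/256$.*

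Theorem 1 classifies the groups; I do not classify the algebras. Section 7 shows that dropping M8 admits algebras that do not embed in the Griess algebra. The proof of Theorem 1 uses the computer calculations of Decelle and Whybrow quoted in §2.2, and no new ones.

## 2. Quoted results

Maps act on the right. We write $[u,v]=256(u,v)$.

### 2.1 The Norton–Sakuma theorem

See [S], [IPSS], [KMS, §2] and [W1, Table 2]. For axes $x_0,x_1$, put $\rho=\tau_{x_0}\tau_{x_1}$ and $x_{i+2}=x_i^\rho$. Then $\tau_{x_j}$ maps $x_i$ to $x_{2j-i}$. The pair $x_0,x_1$ has one of the following *types*.

| type of $x_0,x_1$ | 1A | 2A | 2B | 3A | 3C | 4A | 4B | 5A | 6A |
|---|---|---|---|---|---|---|---|---|---|
| $[x_0,x_1]$ | 256 | 32 | 0 | 13 | 4 | 8 | 4 | 6 | 5 |
| type of $x_0,x_2$ | 1A | 1A | 1A | 3A | 3C | 2B | 2A | 5A | 3A |

For type $kX$ the sequence $(x_i)$ has least period $k$, which we call the *period* of the pair, and $\rho^k=1$. If $k$ is odd, then

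$$x_1=x_0^{\rho^{(k+1)/2}}.\tag{1}$$

In type $2B$ we have $x_0x_1=0$. In type $2A$, the two axes and the third idempotent $e$ play symmetric roles, and $x_1-e\in V_{1/4}(x_0)$. In types $4B$ and $6A$, all pairs $x_i,x_{i+k/2}$ have type $2A$ with the same third idempotent $e$. The vectors $x_0,\dots,x_{k-1}$, together with $e$ where it is defined, are linearly independent.

The multiplication tables give:

- in type $4B$, $\;x_0(4x_1+4x_{-1}+x_2)=\frac14x_0$;
- in type $5A$, $\;x_0(x_0+\dots+x_4)=\frac{35}{32}x_0$;
- in type $6A$, $\;x_0(12x_1+12x_{-1}+4x_2+4x_{-2}+3x_3)=\frac54x_0$.

Eigenspaces are orthogonal by M1. Hence every $v\in V_{1/4}(x_0)$ satisfies, respectively,

$$8[v,x_1]+[v,x_2]=0,\tag{4B}$$

$$[v,x_1]+[v,x_2]=0,\tag{5A}$$

$$24[v,x_1]+8[v,x_2]+3[v,x_3]=0.\tag{6A}$$

### 2.2 Some finitely presented groups

Put $\gamma=\alpha\beta$ and

$$G^{(m,n,p)}=\langle\alpha,\beta,\delta\mid \alpha^2,\beta^2,\gamma^2,\delta^2,(\alpha\delta)^m,(\beta\delta)^n,(\gamma\delta)^p\rangle.$$

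A prime denotes the image under $\delta$. Put

$$R_1=\alpha\beta',\qquad R_2=\gamma\beta',\qquad R_3=\gamma\alpha',\qquad R_4=\delta^{\alpha\delta}\beta.$$

Our $R_4$ is a conjugate of the word so named in [W1]. The following facts are from [D] and [W1, Theorem 3.3, Tables 3–5, Lemma 4.10].

| | $(m,n,p)$ | added relators | group | proper quotients of order $>12$ |
|---|---|---|---|---|
| $G_0$ | (3,6,6) | | $3^{1+2}{:}2^2$ | $S_3\times S_3$ |
| $G_1$ | (4,4,4) | | $2\wr2^2$ | $2^4{:}2$, and groups in which $\alpha\delta$, $\beta\delta$ or $\gamma\delta$ has order 2 |
| $G_2$ | (4,4,6) | | $(S_3\times S_3){:}2^2$ | $(S_3\times S_3){:}2$, $2\times D_8$ |
| $G_3$ | (4,5,5) | | $2^4{:}D_{10}$ | none |
| $G_4$ | (4,5,6) | | $2\times S_5$ | $S_5$ |
| $G_5$ | (5,5,5) | | $L_2(11)$ | none |
| $G_6$ | (4,6,6) | $R_1^4$ | $2\times(2^4{:}D_{12})$ | see (Q2) |
| $G_7$ | (5,5,6) | $R_2^5$ | $2^4{:}A_5$ | $A_5$ |
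| $G_8$ | (5,6,6) | $R_2^4$ | $2\times S_6$ | $S_6$ |
| $G_9$ | (6,6,6) | $R_1^4,R_2^6,R_3^6$ | $2\times(2^4{:}(S_3\times S_3))$ | $2^4{:}(S_3\times S_3)$, and groups with $R_1^2=1$ |
| $G_{10}$ | (6,6,6) | $R_1^5,R_2^5,R_3^5,R_4^4$ | $2^5{:}S_5$ | $2^4{:}S_5$, $S_5$ |

**(Q1)** In $G_1$ and $G_2$, the element $R_1$ has order $p$. In $G_{10}$, the element $\delta^\alpha(\beta\delta)^3$ has order 6 and its cube is central. (In the permutation representation of [W1, Table 4] it is $(1,7,3,2,6,4)(5,10,9,8,12,11)$.)

**(Q2)** Let $M\cong2^2$ be the normal closure of $(\alpha'\delta^\beta)^2$ in $G_6$. The normal subgroups of index $>12$ containing none of $(\alpha\delta)^2,(\beta\delta)^3,(\gamma\delta)^3$ are $1$, $\langle R_2^3\rangle$, $M$ and $M\times\langle R_2^3\rangle$. Also $G_6/\langle R_2^3\rangle\cong2^4{:}D_{12}$.

**(Q3)** Adding the relators $R_1^6,R_2^6,R_3^6,R_4^j$ to $G^{(6,6,6)}$ gives $G_0$ for $j=3$. It gives $2\times G_0$ for both $j=2$ and $j=4$.

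**(Q4)** Suppose a group is generated by involutions $\alpha,\beta,\delta$, that $\gamma=\alpha\beta$ is an involution, and that every product of two conjugates of $\alpha,\beta,\gamma,\delta$ has order at most 6. Then it is isomorphic to a quotient of one of $G_1,\dots,G_{10}$, or of a group of order $2^3\cdot3^7$.

## 3. The third idempotent

Fix axes $a,b$ of type $2A$ with third idempotent $c$. Put $\alpha=\tau_a$, $\beta=\tau_b$, $\gamma=\alpha\beta$ and $E=\langle\alpha,\beta\rangle$. The group $E$ fixes $a,b,c$ and is abelian. Let $V^{\pm\pm}$ be the joint eigenspaces of $\alpha,\beta$. They are mutually orthogonal and invariant under $L_a,L_b,L_c$.

**Lemma 3.1.**

1. *$c$ is an axis of each of the algebras $V^+(a)$ and $V^+(b)$, and its involution there is the restriction of $\gamma$.*
2. *$L_c=\frac1{32}$ on $V^{+-}\oplus V^{-+}$. On $V^{++}\cap c^\perp$, it is diagonalisable with eigenvalues in $\{0,\frac14\}$.*
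3. *$0\le L_c\le\frac14$ on $V^{--}$.*
4. *Every idempotent $y\ne c$ of length 1 satisfies $0\le(c,y)\le\frac13$.*

*Proof.* The automorphism $\sigma_a$ of $V^+(a)$ commutes with $\beta$ and maps $b$ to $c$. Together with the symmetric statement, this gives 1 and 2.

Every idempotent $f$ satisfies $L_f\ge0$, because M1 and M2 give $(fv,v)=(f^2,v^2)\ge(fv,fv)$. Apply this to $c$ and to the idempotent $f=\frac15(4a+4b-c)$. On $V^{--}$ we have $L_f=\frac15(\frac14-L_c)$, which proves 3.

By 2 and 3, $0\le(cv,v)\le\frac14(v,v)+\frac34(c,v)^2$ for all $v$. Taking $v=y$ and $\lambda=(c,y)$ gives $0\le\lambda\le\frac14+\frac34\lambda^2$. Since $\lambda<1$, we obtain $\lambda\le\frac13$. ∎

**Lemma 3.2.** *If $x,y$ are axes and $c(x-y)=\frac1{32}(x-y)$, then $y\in x^E$.*

*Proof.* Let $v$ be the sum of the images of $x-y$ under $1,\alpha,\beta,\gamma$. Then $v\in V^{++}$ and $cv=v/32$, so $v=0$. Distinct axes have inner product in $[0,\frac18]$. So if $y\notin x^E$, then $(v,x)\ge1-\frac48>0$, a contradiction. ∎

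Following Sakuma [S], with a different scaling, put

$$s(y,v)=64yv-2y-2v.$$

Let $(y,t)$ be either $(c,\gamma)$, or $(y,\tau_y)$ for an axis $y$. In both cases $y(v-v^t)=\frac1{32}(v-v^t)$, so $t$ fixes $s(y,v)$ for every $v$. Define the symmetric operator

$$Q_{y,t}\,v=\tfrac14yv-y(yv)+\tfrac34(y,v)y-\tfrac7{2048}(v-v^t).$$

Rearranging this definition gives

$$32\,y\,s(y,v)=7s(y,v)+(6[y,v]-50)y+7(v+v^t)-2048\,Q_{y,t}v.\tag{2}$$

For an axis $y$ we have $Q_{y,\tau_y}=0$, as one checks on each eigenspace. Write $Q=Q_{c,\gamma}$.

**Lemma 3.3.** *If $x$ is an axis and $(x,x^\gamma)=(c,c^{\tau_x})$, then $Qx=0$.*

*Proof.* By Lemma 3.1, $Q$ vanishes on $V^{++}\oplus V^{+-}\oplus V^{-+}$. On $V^{--}$, put $A=L_c$ and $B=\frac14-L_c$. There

$$Q=AB=4(ABA+BAB)\ge0.$$

So $Q$ is positive semidefinite on $V$. Moreover,

$$(Qx,x)=(Qx,x)-(Q_{x,\tau_x}c,c)=\tfrac7{2048}\big((x,x^\gamma)-(c,c^{\tau_x})\big)=0.$$

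Hence $Qx=0$. ∎

**Lemma 3.4.** *Let $f$ be an axis such that $a,f$ has type $2A$, so that $b,c,f$ are axes of $V^+(a)$. The pairs $b,f$ and $c,f$ satisfy one of the following:*

- *both have period at most 2;*
- *both have type $4A$;*
- *both have type $4B$, and $c=b^{\tau_f}$;*
- *one has type $3A$ and the other has type $6A$.*

*If $c,f$ has type $3A$, then $c=f^{\beta\tau_f}$, so $c$ is an axis of $V$.*

*Proof.* On $V^+(a)$, the axes $b$ and $c$ have the same involution $\beta$. Let $(x_i)$ be the sequence with $x_0=b$ and $x_1=f$. The sequence of the pair $c,f$ has the same odd-indexed terms. If either pair has odd period $k$, its first member therefore equals $x_k$. This proves the last assertion, and shows that the two pairs cannot both have period 3 or both have period 5.

By the last row of the table in §2.1, it remains to consider the cases where both types are $4B$ or both are $6A$. Take $v=a-c\in V_{1/4}(b)$. Since $\beta$ and $\tau_f$ fix $a$, we have $[a,x_i]=32$ for all $i$.

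In the first case, (4B) reads $8\cdot28+32-[c,x_2]=0$. So $[c,x_2]=256$ and $c=x_2$.

In the second case, $[c,x_3]=32$, and (6A) reads $24\cdot27+8(32-[c,x_2])=0$. So $[c,x_2]=113$, which is impossible for two axes of $V^+(a)$. ∎

## 4. Proof of Theorem 2

Put $\rho=\tau_x\gamma$ and $D=\langle\tau_x,\gamma\rangle$. The sequence of the pair $x,x^\gamma$ is $y_j=x^{\rho^j}$, and $\gamma$ maps $y_j$ to $y_{1-j}$. Thus $\rho^k$ fixes $x$. Since $\rho^2=\tau_x\tau_{x^\gamma}$, we also have

$$\rho^{2k}=1.\tag{3}$$

### 4.1 The case $k=2$

Put $y=x^\gamma$, so that $c(x-y)=\frac1{32}(x-y)$. The involutions $\tau_x,\tau_y$ commute and fix $x$ and $y$.

Let $v$ be the component of $c$ fixed by $\tau_x$ and negated by $\tau_y$. Taking this component of the equation gives $xv=yv=v/32$. As $v\in V^+(x)$, it follows that $v=0$. By symmetry, the component negated by $\tau_x$ and fixed by $\tau_y$ also vanishes. So $\rho^2=\tau_x\tau_y$ fixes $c$.

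### 4.2 The cases $k=4,6$ are impossible

Put $g=\rho^{k/2}$ and $y=x^g$, so that $g$ interchanges $x$ and $y$. We have $\gamma\tau_y=\rho^{k-1}$, and $k-1$ is coprime to $2k$. Hence $\langle\gamma,\tau_y\rangle=D$, and both $s(c,x)$ and $s(c,y)$ are $D$-invariant. In particular,

$$s(c,x)=s(c^g,y),\qquad s(c,y)=s(c^g,x).$$

Put $v=s(c,x)-s(c,y)$ and $u=c-c^g$. Four applications of (2) give

$$32(x+y)v=14v+6[c,x-y](x+y)+7(u^{\tau_x}-u^{\tau_y}).$$

The element $\tau_x\tau_y$ negates the last term and fixes the others. Therefore

$$32(x+y)v-14v\in\mathbb R(x+y).\tag{4}$$

We claim that $v=0$. Let $F$ be the subalgebra fixed by $\tau_x$ and $\tau_y$, and let $B=\langle\langle x,y\rangle\rangle$. On $F$, the automorphisms $\sigma_x,\sigma_y$ commute if $B$ has type $2B$. If $B$ has type $2A$, then $(\sigma_x\sigma_y)^3=1$, because $y^{\sigma_x}=x^{\sigma_y}$. In both cases the eigenvalues of $\sigma_x+\sigma_y$ are integers. On $F\cap B^\perp$ we have

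$$32(L_x+L_y)=8-4(\sigma_x+\sigma_y),$$

so 14 is not an eigenvalue there. Thus (4) gives $v\in B$, and hence $v\in B\cap B^\gamma$.

This intersection is $0$ if $N$ has type $4A$. It is $\mathbb Re$ if $N$ has type $4B$ or $6A$. Since $32(x+y)e=8e$, equation (4) forces $v=0$ in every case.

The equation $v=0$ says that $c(x-y)=\frac1{32}(x-y)$. By Lemma 3.2, $y\in x^E$. As $y\ne x,x^\gamma$, we may assume $y=x^\alpha$, interchanging $a$ and $b$ if necessary.

If $k=4$, then $x^\beta=y^\gamma=y_{-1}$. So the pair $x,x^{\tau_b}$ has period 4, contrary to the last row of the table in §2.1.

Let $k=6$. Then $\alpha$ maps $y_0,y_1$ to $y_3,y_4$, so it maps every $y_j$ to $y_{j+3}$. Hence $\beta$ maps $y_j$ to $y_{4-j}$. Put $w=y_2$. The pairs $a,x$ and $a,w$ have type $4B$ with the same idempotent $e$, so

$$a^{\tau_x}=a+e-8ae=a^{\tau_w}.$$

Applying (4B) to $b-c\in V_{1/4}(a)$ for both pairs gives

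$$[b-c,x]=[b-c,w].\tag{5}$$

Since $x^\beta=y_4$, the pair $b,x$ has type $3A$ or $6A$. The term of index 3 in its sequence is $x^{\beta\tau_x}=w$. So $[b,x]\le13$ and $[b,w]\ge32$.

Next, $w$ lies in $V^+(b)$, where $c$ is an axis, and the pair $w,w^\gamma$ has type $2A$. So $c,w$ has type $4B$, and $[c,w]=4$. Finally, $[c,x]\ge0$.

The left side of (5) is therefore at most 13 and the right side is at least 28, a contradiction.

### 4.3 Odd $k$: the action on $c$

Let $k\in\{3,5\}$. Relabel the axes of $N$ as $x_i$, $i\in\mathbb Z/k$, so that $x=x_1$, $\gamma$ acts by $i\mapsto-i$, and $\tau_{x_j}$ acts by $i\mapsto2j-i$. Then $D=\langle\gamma,\tau_{x_j}\rangle$ for each $j\ne0$. So $s_j=s(c,x_j)$ is $D$-invariant for $j\neq0$.

Let $r$ be the power of $\tau_{x_{-1}}\tau_{x_1}$ that acts by $i\mapsto i+1$. It has order $k$. Put $c_i=c^{r^i}$. The element $\zeta=\gamma\tau_{x_0}$ fixes every $x_i$, is central in $D$, and equals $\rho^k$.

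First, $c_1\ne c$. Otherwise $r$ fixes $c$, and applying powers of $r$ to $c(x_1-x_{-1})=\frac1{32}(x_1-x_{-1})$ shows, by Lemma 3.2, that all the $x_i$ lie in one $E$-orbit. This is impossible, since $E$ is abelian and $\gamma$ fixes $x_0$ but not $x_1$.

Next, $\zeta$ fixes $c$. To see this, put $u=c-c^\zeta$. From $s_j^\zeta=s_j$ we get $x_ju=u/32$ for $j\ne0$. So $\tau_{x_1}$ and $\tau_{x_{-1}}$ negate $u$, and $r$ fixes it. Hence $c_1-c_1^\zeta=u$, and

$$(c,c_1)=(c,c_1^\zeta)+1-(c,c^\zeta).$$

If $c^\zeta\ne c$, Lemma 3.1(4) makes the right side at least $\frac23$ and the left side at most $\frac13$. So $c^\zeta=c$, which completes part 2 of the theorem.

Thus $D$ permutes the $c_i$ as it permutes the $x_i$, and $s_j=s(c_{i\pm j},x_i)$ for all $i$. Put $\ell_j=[c,x_j]$. By (2),

$$32x_is_j=7s_j+(6\ell_j-50)x_i+7(c_{i+j}+c_{i-j}).\tag{6}$$

### 4.4 The case $k=5$

Put $\Sigma=\sum x_i$ and $\Gamma=32L_\Sigma-35$. The operator $\Gamma$ is symmetric and kills each $x_i$. It commutes with each $L_{x_i}$, because $\Sigma\in\mathbb Rx_i+V_0(x_i)$ and multiplication by $V_0(x_i)$ preserves the eigenspaces of $x_i$ (Seress's lemma).

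Put $v=s_1-s_2$. Summing (6) over $i$ gives $\Gamma v=6(\ell_1-\ell_2)\Sigma$. So $\Gamma^2v=0$, and hence $\Gamma v=0$. Applying $\Gamma$ to the difference of the equations (6) for $j=1,2$ now gives

$$\Gamma(c_{i+1}+c_{i-1}-c_{i+2}-c_{i-2})=0\quad\text{for all }i.$$

The circulant matrix with first row $(0,1,-1,-1,1)$ has square $5I-J$, where $J$ is the all-ones matrix. So $\Gamma c_i$ is independent of $i$.

By the definition of $s_j$, we have $\Gamma c_i=w_i+s_1+s_2+\Sigma$, where

$$w_i=32x_ic_i-x_i-31c_i.$$

Therefore $w_0=w_1$.

Put $\mu=(c,x_0)$, $\lambda=(c,x_1)$ and $\nu=(c,c_1)$. The equality $(s_1,c_1)=(s_1,c)$ gives $32(x_1c_1,c)=31\lambda+\mu+\nu-1$. Hence

$$31\mu-31=(w_0,c)=(w_1,c)=30\lambda+\mu-30\nu-1.$$

So $\mu=1+\lambda-\nu\ge\frac23$. By Lemma 3.1(4), $c=x_0$.

### 4.5 The case $k=3$

Write $z=x_0$, $s=s_1$, $\ell=\ell_1$ and $C=c_1+c_2$. By the definition of $s$ and by (6),

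$$32zC=s+2z+C,\qquad 32zs=7s+(6\ell-50)z+7C.\tag{7}$$

By (2),

$$32cs=7s+(6\ell-50)c+7(x_1+x_2)-2048\,Qx_1.\tag{8}$$

Since $\gamma$ fixes $z$ and $\tau_z$ fixes $c$, Lemma 3.3 gives $Qz=0$. Thus $(Qx_1,z)=0$. Also $(s,z)=(s,x_1)=(s,c)$. So the identity $(zs,c)=(cs,z)$ reduces to

$$(c_0,c_1)=(x_0,x_1).\tag{9}$$

A second application of Lemma 3.3 now gives $Qx_1=0$. Applying $r$ and $r^2$ to (8), and expanding $C^2$, we obtain

$$32Cs=14s+(6\ell-50)C+7(2z+x_1+x_2),\qquad 32C^2=34C+s(c_1,c_2).\tag{10}$$

The vector $s(c_1,c_2)$ is fixed by $\gamma^r$ and $\gamma^{r^2}$, and hence by $r$.

By (7),

$$v=s+C+\left(2-\tfrac\ell4\right)z\in V_{1/4}(z),\qquad w=s-7C+\left(2-\tfrac{3\ell}{16}\right)z\in V_0(z).$$

As in Sakuma's argument, we compute $vw$ in two ways. Let $\equiv$ denote congruence modulo the sum of $N$ and the fixed space of $r$. Then $s\equiv s^2\equiv0$ and $v\equiv C$. Direct expansion using (7) and (10) gives

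$$32vw\equiv\left(78-\tfrac{75}2\ell\right)C.\tag{11}$$

For the second computation, write

$$C=\tfrac18(v-w)+\tfrac\ell{128}z,\qquad s=\tfrac18(7v+w)+\left(\tfrac{31\ell}{128}-2\right)z.$$

Let $P$ be the projection onto $V_{1/4}(z)$. It is a polynomial in $L_z$, so it preserves $N$. Since $\sigma_z$ is an automorphism, $P(v^2)=P(w^2)=0$ and $P(vw)=vw$. Thus

$$32P(Cs)=-3vw+\left(\tfrac{19\ell}{64}-2\right)v.$$

On the other hand, (10) gives $32P(Cs)\equiv(6+\frac34\ell)v$. Hence

$$96vw\equiv-\left(256+\tfrac{29}2\ell\right)C.$$

Comparison with (11) yields $98(5-\ell)C\equiv0$.

Suppose $\ell\ne5$. Then $C\equiv0$, so $c_0-c_1=C^r-C\in N$, and therefore $c_1-c_2\in N$. This vector is negated by $\tau_z$, so it is a multiple of $x_1-x_2$. By (9) it equals $\pm(x_1-x_2)$. Taking the inner product with $x_1$ gives

$$|(c,x_0)-(c,x_1)|=1-(x_1,x_2)>\tfrac13.$$

By Lemma 3.1(4), $c\in\{x_0,x_1\}$. Since $\gamma$ fixes $c$, we have $c=x_0$. This proves Theorem 2. ∎

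## 5. Consequences for three generators

From now on $V=\langle\langle a,b,d\rangle\rangle$, $\delta=\tau_d$ and $G=\langle\alpha,\beta,\delta\rangle$. Any two of $a,b,c$ generate the third, so:

**(F)** *An automorphism fixing $d$ and two of $a,b,c$ is trivial.*

**Lemma 5.1.** *If one of $\alpha,\beta,\gamma$ is trivial, then $G$ is $1$, $2^2$ or $S_3$.*

*Proof.* We may assume $\beta\in\{1,\alpha\}$, so $G=\langle\alpha,\delta\rangle$. Let $k\in\{1,2,3,5\}$ be the period of $d,d^\alpha$. Then $(\alpha\delta)^k$ fixes $a$ and $d$. If $\beta=\alpha$, it fixes $b$ for the same reason. If $\beta=1$, then $b,d$ has period at most 2, so all of $G$ fixes $b$. Hence $(\alpha\delta)^k=1$.

If $k=1$, then $G$ fixes $a,b,d$, so $G=1$. If $k>1$, then $\alpha$ moves $d$ and $\delta$ moves $a$, so $G$ is dihedral of order $2k$.

Suppose $k=5$. If $\beta=\alpha$, then (1) gives $b=a$. If $\beta=1$, then $\gamma=\alpha$, and Theorem 2(3) gives $c=a$. Both are absurd. ∎

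*Assume henceforth that $\alpha,\beta,\gamma$ are all nontrivial.*

**Lemma 5.2.** *If $c$ is an axis of $V$, then $\tau_c=\gamma$.*

*Proof.* By Lemma 3.2, $d^{\tau_c}\in d^E$. So $\tau_c\in E$ by (F). Also $\tau_c$ negates $d-d^\gamma\ne0$, so $\tau_c\neq1$.

If $\tau_c=\alpha$, then $d+d^\alpha=d^\beta+d^\gamma$. Taking the inner product with $d$ forces $d^\beta=d$ or $d^\gamma=d$, contrary to (F). Likewise $\tau_c\ne\beta$. ∎

We may therefore write $\tau_c=\gamma$ whether or not $c$ is an axis.

**Lemma 5.3.** *Let $x,y$ be two different symbols among $a,b,c,d$. Let $g\in G$ and $\pi=\tau_x\tau_y^g$.*

1. *$|\pi|\le6$.*
2. *If $|\pi|\in\{4,6\}$, the involution in $\langle\pi\rangle$ fixes $x$ and $y^g$.*
3. *If $|\pi|=5$, then $x$ and $y$ are axes, and $Z(G)$ fixes them.*
4. *$[x,y^g]$ equals 5 if $|\pi|=6$, equals 6 if $|\pi|=5$, and lies in $\{4,5,13\}$ if $|\pi|=3$.*

*Proof.* If $x$ and $y$ are axes, parts 1, 2 and 4 follow from §2.1. For part 3, a central element maps an axis to an axis with the same involution, and (1) shows that these two axes coincide.

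Otherwise we may assume that $x=c$ is not an axis. Apply Theorem 2 to the axis $y^g$. It gives $k\le3$. By (3), $|\pi|$ divides $2k$. So $|\pi|\ne5$, order 4 forces $k=2$, and order 3 or 6 forces $k=3$. Parts 2 and 4 of Theorem 2 finish the proof. ∎

Both (F) and Lemma 5.3 are symmetric in $a,b,c$. In arguments that use only these, we permute $a,b,c$ freely. When $c$ is an axis, the whole set-up is symmetric.

Put $m=|\alpha\delta|$, $n=|\beta\delta|$ and $p=|\gamma\delta|$. All three are at most 6.

**Lemma 5.4.** *If $5\in\{m,n,p\}$, then $G$ is neither $2\times S_5$ nor $2\times S_6$.*

*Proof.* Suppose $n=5$ and $G=\langle z\rangle\times S_j$ with $j\in\{5,6\}$. By Lemma 5.3(3), $z$ fixes $b$ and $d$.

Modulo $z$, the elements $\beta,\delta$ generate $D_{10}$, so they are double transpositions. Hence $\alpha$ is odd. By choosing the complement $S_j$ suitably, and applying an outer automorphism of $S_6$ if necessary, we may assume $\alpha=(1\,2)$. The conjugate elements $\beta,\delta$ then lie outside $S_j$.

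For $3\le i<l\le j$, the element $z(1\,i)(2\,l)$ is conjugate to $\beta$. Its product with $\alpha$ has order 4 and square $(1\,2)(i\,l)$, and this square fixes $a$ by Lemma 5.3(2). So the stabiliser of $a$ contains $C_{S_j}(\alpha)$, and in particular contains $z\beta$. Thus $z$ fixes $a$, contrary to (F). ∎

## 6. Proof of Theorem 1

### Case 1: $\min(m,n,p)\le2$

After interchanging $a,b$ if necessary, some $\varepsilon\in\{\beta,\gamma\}$ is central. By (F), the axes $d^\alpha$ and $d^{\alpha\varepsilon}$ are distinct. They have the same involution $\delta^\alpha$. By §2.1 and Theorem 2(1), each forms with $d$ a pair of period 1, 2, 3 or 5.

If $|\delta\delta^\alpha|>2$, both periods equal this odd order, and (1) gives $d^\alpha=d^{\alpha\varepsilon}$, a contradiction. So $(\alpha\delta)^4=1$.

By Lemma 5.3(2), the element $(\alpha\delta)^2=(\alpha\varepsilon\delta)^2$ fixes $d$ and two of $a,b,c$. It is therefore trivial, and $G$ is $2^2$ or $2^3$.

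In the remaining cases $E\cap Z(G)=1$. This implies $|G|>12$. Indeed, the groups of order at most 12 that are generated by involutions and contain a four-group are $2^2,2^3,D_8,D_{12}$, and in each of them every four-group meets the centre nontrivially.

### Case 2: $\min(m,n,p)=3$

Say $m=3$. If $n=6$, then $G$ is a quotient of $G_0$, and so is in the list. If $n=3,4,5$, then $G$ is a quotient of the Coxeter group $S_4$, $2\times S_4$, $2\times A_5$ respectively, with Coxeter element $\gamma\delta$. We must exclude the last two groups themselves.

In $2\times A_5$ the Coxeter element has order 10, contrary to $p\le6$.

In $2\times S_4$, put $u=(\beta\delta)^2$. The central involution is $(\gamma\delta)^3=\beta uu^\alpha$. By Lemma 5.3(2) it fixes $c$, $d$ and $b$, contrary to (F).

### Case 3: $\min(m,n,p)=4$

Assume $m\le n\le p$.

**Orders $(4,4,p)$.** Here $\delta$ centralises $\delta^\alpha$ and $\delta^\beta$, so $\gamma\delta$ interchanges them. If $p=5$, they are therefore equal and $\gamma$ commutes with $\delta$, a contradiction. So $p\in\{4,6\}$, and by §2.2 it suffices to exclude $G=G_1$ and $G=G_2$.

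By Lemma 5.3(2), $d$ is fixed by $K=\langle\delta^\alpha,\delta^\beta\rangle$ and by $(\gamma\delta)^{p/2}$. Since $R_1=\delta^\alpha\cdot\gamma\delta$, the element $z=R_1^{p/2}$ lies in $K(\gamma\delta)^{p/2}$ and fixes $d$.

If $G$ is $G_1$ or $G_2$, then (Q1) and Lemma 5.3(2) show that $z$ is an involution fixing $a$ and $b'$. As it fixes $d$, it also fixes $b$. This contradicts (F).

**Orders $(4,5,p)$.** Here $G$ is a quotient of $G_3$ or $G_4$, and Lemma 5.4 applies.

**Orders $(4,6,6)$.** We first prove $R_1^4=1$. Put

$$T=\alpha(\alpha'\beta)^2=\alpha'\gamma\alpha'\beta.$$

Since $\alpha$ and $\alpha'$ commute, $\alpha$ centralises $T$ and $\alpha'$ inverts it. So $\alpha$ inverts $T'$. Using $(\gamma\gamma')^3=(\beta\beta')^3=1$, we find

$$\beta'T\beta'=\gamma'\gamma\,\alpha'\beta\beta'=\gamma\gamma'\gamma\,\beta'\beta\beta'=\gamma\gamma'\alpha\beta'\beta=\beta T'\beta.$$

Thus $\alpha$ inverts $T^{\beta'}$, and so $R_1^2=\alpha\,\alpha^{\beta'}$ inverts $T$.

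If $R_1^4\ne1$, then $R_1^2$ has odd order, because $|R_1|\le6$. This forces $T^2=1$. But $T^2=(R_1^4)'$, a contradiction. Hence $G$ is a quotient of $G_6$.

Consider the following maps of $(\mathbb Z/4)^3$:

$$\alpha:(i,j,l)\mapsto(i,-j,-l),\qquad\beta:(i,j,l)\mapsto(1-i,l,j),\qquad\delta:(i,j,l)\mapsto(j,i,l).$$

They satisfy the relations of $G_6$. The elements $u=(\alpha\delta)^2$, $v=(\beta\delta)^3$ and $w=(\gamma\delta)^3$ send $(i,j,l)$ to

$$(-i,-j,l),\qquad(1-i,1-j,1-l),\qquad(1-i,1-j,-1-l).$$

The elements $vw$, $(uv)^2$, $R_2^3$ and $(\alpha'\delta^\beta)^2$ are the translations by $(0,0,2)$, $(2,2,0)$, $(2,2,2)$ and $(2,0,2)$. The linear parts form the group of 48 signed permutation matrices. So the three maps generate a group of order at least 384, which must be $G_6$.

We conclude that in $G_6$,

$$R_2^3=(uv)^2vw,\qquad vw\in M\times\langle R_2^3\rangle.$$

In $G$, the elements $u,v,w$ fix $d$, and hence so does $R_2^3$. By (Q2), the order of $R_2$ in $G$ is 3 or 6. Thus $R_2^3$ also fixes $c$ and $b'$, and it is trivial by (F).

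If $vw=1$ in $G$, then the involution $v=w$ fixes $b,c,d$, contrary to (F). By (Q2), therefore, $G\cong2^4{:}D_{12}$.

### Case 4: $\min(m,n,p)=5$

By Lemma 5.3(3), we may arrange that $m\le n\le p$ and that $a,b$ are axes. If $m=5$, replacing $d$ by $a'$ changes neither $V$ nor $G$. The same holds for $b'$ if $n=5$. This change of generators is also used in [AM].

**Orders $(5,5,5)$.** Here $G\cong L_2(11)$.

**Orders $(5,5,6)$.** Replacing $d$ by $b'$ gives the orders $(|R_1|,5,|R_2|)$. By Cases 1–3 we may assume $|R_1|,|R_2|\in\{5,6\}$. Relation (5A) for the pair $b,d$ and the vector $a-c$ gives

$$6+[a,b']=5+[c,b'].$$

By Lemma 5.3(4), $|R_2|=5$. So $G$ is a quotient of $G_7$ and is in the list.

**Orders $(5,6,6)$.** Replacing $d$ by $a'$ gives the orders $(5,|R_1|,|R_3|)$. By the cases already treated, we may assume $|R_1|=6$. If $R_2^4=1$, then $G$ is a quotient of $G_8$, and Lemma 5.4 gives $G\cong S_6$.

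Otherwise $[c,b']\in\{4,5,6,13\}$. Put $f=d^{\beta\delta}$, so that $b,f$ has type $2A$. Relation (6A) for the pair $b,d$ gives

$$24+8(5-[c,b'])+3([a,f]-[c,f])=0.$$

Apply Lemma 3.4 with $a$ and $b$ interchanged. In particular $[c,f]$ is an integer, so reduction modulo 3 gives $[c,b']=5$. Then $[c,f]=[a,f]+8$. By Lemma 3.4, the pair $c,f$ has type $3A$, and $c$ is an axis in $d^G$.

Now (Q4) applies to $G$. Moreover $Z(G)$ fixes $a$ and $d$, hence also $c$, so $Z(G)=1$. Every centreless quotient in §2.2 whose order exceeds 12 and is divisible by 5 is in our list.

### Case 5: $m=n=p=6$

Keep the original labels, so that $a,b$ are axes. Put $f=d^{\alpha\delta}$. Then $a,f$ has type $2A$, and $R_4=\tau_f\beta$.

Put $r_i=|R_i|$. Since $|\beta\beta'|=3$, the group $\langle\beta,\beta',\alpha\rangle$ is a quotient of the Coxeter group $[3,r_1]$, with Coxeter element $R_2$. So $r_1=4$ implies $r_2\mid6$, and $r_1=5$ implies $r_2=5$. By symmetry the same holds for any two of $r_1,r_2,r_3$. There are therefore three possibilities.

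**(a) $r_1=r_2=r_3=5$.** Relation (6A) for the pair $a,d$ and the vector $b-c$ gives $[b,f]=[c,f]$. By Lemma 3.4, $R_4^4=1$. So $G$ is a quotient of $G_{10}$, and we must exclude $G=G_{10}$.

In that case, let $z=(\delta^\alpha(\beta\delta)^3)^3$ be the central involution from (Q1). It fixes $a$ and $b$ by Lemma 5.3(3). The element $(\beta\delta)^3$ is the product of the involutions of the $2A$ pair $b,d^{\beta\delta}$. Apply Theorem 2 to this pair and the axis $d^\alpha$. By (Q1) and (3) we have $k=3$, so $z$ fixes $d^\alpha$, and hence $d$. This contradicts (F).

**(b) One of $r_1,r_2,r_3$ is 4 and the others divide 6.** By symmetry take $r_1=4$. Then $G$ is $G_9$ or $2^4{:}(S_3\times S_3)$. Suppose $G=G_9$. By [W1, Table 4] we may take

$$\alpha=(1,2)(3,4)(5,6)(7,8),\qquad\gamma=(1,7)(2,8),\qquad\delta=(2,5)(3,6)z,$$

where $z=(9,10)(11,12)$. Comparing orders, $G$ is the direct product of $\langle z\rangle$ and the stabiliser in $A_8$ of the partition $\{1,3,6,7\},\{2,4,5,8\}$. Hence $\gamma_1=z\delta$ and $\gamma_2=(2,8)(3,7)$ are conjugate to $\gamma$.

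The elements $\alpha\delta$, $\alpha\gamma_1$ and $\gamma_2\delta$ have order 6, and

$$z=(\gamma_2\delta)^3=(\alpha\delta)^3(\alpha\gamma_1)^3.$$

By Lemma 5.3(2), the central element $z$ fixes $c$, $d$ and $a$. This contradicts (F).

**(c) All of $r_1,r_2,r_3$ divide 6.** If $b,f$ has type $6A$, then by Lemma 3.4 $c$ is an axis and $c,f$ has type $3A$. In that case interchange $b$ and $c$. We may thus assume that $b,f$ has period at most 4.

If $R_4^3=1$, then $G$ is a quotient of $G_0$ by (Q3), and so is in the list.

Otherwise $R_4^4=1$. The groups in (Q3) for $j=2$ and $j=4$ have the same finite order, so $R_4^2=1$. Hence $z=(\alpha\delta)^3=\alpha\tau_f$ is a central involution. It fixes $a$ and $d$, so $b^z\ne b$ by (F).

Consider the sequence with $x_0=b'$ and $x_1=b^z$. Its rotation $\beta'\beta$ has order 3. By (1) for the $3A$ pair $b',b$, we have $x_4=b\ne x_1$. So the period is 6, and $b,b^z$ has type $2A$.

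Since $b^z=b^{\tau_f}$, the pair $b,f$ has type $4B$. Lemma 3.4 gives $c=b^z$, and Lemma 5.2 then gives $\gamma=\beta$. This contradicts $\alpha\ne1$.

Thus $G$ is always one of the 18 groups.

### All 18 groups occur

Let $H$ be a subgroup of the Monster generated by $2A$-involutions $t_1,t_2,t_3$ with $t_1t_2\in2A$. The corresponding axes generate a subalgebra of the Griess algebra satisfying the hypothesis of Theorem 1. Since $2A$-axes correspond bijectively to $2A$-involutions, $H$ acts on this subalgebra with kernel $Z(H)$. So its Miyamoto group is $H/Z(H)$.

By Norton's list ([N]; see [W1, §4 and Table 6]), we may take $H$ to be

$$2^3,\quad D_8,\quad 2^4{:}2,\quad 2\wr2^2,\quad D_{12},\quad 2\times S_6,\quad 2^5{:}S_5.$$

These give $1$, $2^2$, $2^3$, $2^4{:}2$, $S_3$, $S_6$ and $2^4{:}S_5$. The other eleven groups have trivial centre and are themselves on Norton's list. ∎

## 7. Dropping M8 enlarges the class of algebras

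Let $V$ have as a basis the nine points of the affine plane $\mathbb F_3^2$. Each point is an idempotent of length 1. For each line $\{x,y,z\}$, put $xy=\frac18(x+y-z)$ and $(x,y)=\frac18$. This is a Matsuo algebra, so M1 holds and the points are axes [HRS]. The form is positive definite. Any two points have type $2A$, and any three non-collinear points generate $V$.

We check M2. In the complexification, put $e_\chi=\sum_x\chi(x)x$ for each character $\chi$ of $\mathbb F_3^2$, written additively. Then $e_0/2$ is the identity, and $(e_0,e_0)=18$. For distinct nonzero $\chi,\psi$,

$$e_\chi e_\psi=\tfrac78e_{\chi+\psi},\qquad e_\chi^2=-\tfrac14e_{-\chi},\qquad(e_\chi,e_{-\chi})=\tfrac{63}8.$$

It suffices to show that the Hermitian form

$$h(u\wedge v,\,u_1\wedge v_1)=(u\bar u_1,v\bar v_1)-(u\bar v_1,v\bar u_1)$$

is positive semidefinite. The vectors $e_0\wedge v$ lie in its radical. The remaining $e_\chi\wedge e_\psi$ split into orthogonal blocks according to $\chi+\psi$.

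The block for $\chi+\psi=0$ is diagonal with positive entries. The other blocks are equivalent under $GL_2(3)$. For $\chi+\psi=(1,0)$, in the basis $e_{(i,1)}\wedge e_{(1-i,-1)}$ with $i\in\mathbb F_3$, every entry equals $3969/512$. So $h\ge0$, and Theorem 1 applies to $V$.

Under M8, or in the Griess algebra, the nine points would correspond to distinct commuting involutions $t_x$ whose product along each line is 1. For linearly independent $x,y$ this gives

$$t_{x+y}=t_{-x}t_{-y}=(t_0t_x)(t_0t_y)=t_xt_y=t_{-x-y},$$

a contradiction. So $V$ has no Majorana representation satisfying M8, and no embedding in the Griess algebra that sends its axes to $2A$-axes.
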